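# On Vacuous Quantifiers and Higher-Order Grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantifier in a first-order formula is vacuous if it binds no variable occurrence. Marsh and Partee conjectured in 1984 that the formulas without vacuous quantifiers do not form an indexed language, that is, a word language of order 2. We prove the conjecture in a stronger form: no higher-order grammar of any order, safe or unsafe, generates these formulas. The proof compares the largest finite counts that a finite automaton can extract from a language. For a higher-order language they are elementary in the size of the automaton, whereas a ban on vacuous quantifiers makes them non-elementary. The result carries over to λI-terms and to linear and affine λ-terms.

## 1 Introduction

The formulas of first-order logic form a context-free language, but conditions on variable binding lead outside that class. Marsh and Partee [18] studied two such conditions. The first is that every variable occurrence is bound by a quantifier. It can be enforced by an indexed grammar [1]. The second is that every quantifier binds a variable occurrence, and they conjectured that no indexed grammar can enforce it. The question matters in linguistics, where a ban on vacuous quantification is often assumed to be part of syntax; see Potts [22]. Marsh described the conjecture as open in 2007 [19], and we know of no later solution.

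We prove that the formulas without vacuous quantifiers are not generated by any higher-order grammar. In such a grammar, non-terminals take trees or functions as arguments. Orders 0, 1 and 2 give the regular, context-free and indexed languages [7], so the conjecture is the order-2 case of our theorem. We do not assume the safety restriction. The theorem therefore also covers collapsible pushdown automata [12] and the IO hierarchy [17].

Computational complexity does not explain the result. The absence of vacuous quantifiers can be checked in logarithmic space, while unsafe grammars generate $m$-EXPTIME-complete languages for every $m$ [24]. Our argument uses growth instead. An atom supplies at most one new free variable, and a non-vacuous quantifier consumes exactly one. Free variables thus behave like tokens in a Petri net. Three kinds of tokens suffice for a small finite automaton to select formulas whose number of quantifiers is bounded, but non-elementary. We show by induction on the order that this cannot happen in a higher-order language.

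Both sides of this comparison use known techniques: weak computation by Petri nets [10, 20], and transformations that lower the order of a grammar [2, 4, 6, 11]. Our contribution is the encoding of counters by quantifiers and the lower bounds that follow from it. We prove everything that the main theorem needs about the transformations, including their size bounds.

Section 2 gives the definitions and the main theorem. Sections 3 and 4 present the two steps of the proof. Section 5 derives further results, Section 6 reviews earlier work, and Section 7 concludes. Proofs for the two steps are in the appendix.

## 2 Preliminaries

We first fix our notation for grammars and formulas. Let $\exp_0(s)=s$ and $\exp_{k+1}(s)=2^{\exp_k(s)}$. We write $|w|_c$ for the number of occurrences of a letter $c$ in a word $w$. An *automaton* is a nondeterministic finite word automaton with one initial state and no ε-transitions. Its size $|\mathcal A|$ is its number of states plus its number of transitions.

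**Definition 1 (sorts and terms).** *Sorts* are given by $\kappa ::= \mathsf o \mid \kappa_1\to\kappa_2$, with
$$\mathrm{ord}(\mathsf o)=0,\qquad \mathrm{ord}(\kappa_1\to\kappa_2)=\max(\mathrm{ord}(\kappa_1)+1,\mathrm{ord}(\kappa_2)).$$
We write $\sigma^r\to\tau$ for $\sigma\to\cdots\to\sigma\to\tau$ with $r$ copies of $\sigma$. *Terms* are built by well-sorted application from variables, non-terminals and terminals. A terminal of arity $r$ has sort $\mathsf o^r\to\mathsf o$. A term is *closed* if it has no variables, and *ground* if it has sort $\mathsf o$. A *tree* is a ground term made of terminals.

**Definition 2 (higher-order grammar).** A *grammar* $\mathcal G$ has finitely many terminals and non-terminals, a start symbol $S:\mathsf o$, and finitely many rules $A\,x_1\cdots x_k\to t$. Both sides of a rule are ground, and the variables of $t$ are among the distinct parameters $x_i$. The *order* of $\mathcal G$ is the largest order of a non-terminal. Its size $|\mathcal G|$ is the total length of its rules and of the sorts of its symbols.

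A rule as above gives the *head step* $A\,u_1\cdots u_k\longrightarrow t[u_1/x_1,\dots,u_k/x_k]$. The relation $t\Downarrow\pi$ between closed ground terms and trees is defined inductively by
$$\frac{t\longrightarrow t'\qquad t'\Downarrow\pi}{t\Downarrow\pi}\qquad\qquad\frac{t_1\Downarrow\pi_1\quad\cdots\quad t_r\Downarrow\pi_r}{b\,t_1\cdots t_r\Downarrow b\,\pi_1\cdots\pi_r}\quad(b\text{ a terminal}).$$
In a *word grammar*, the terminals are unary *letters* and a nullary symbol $\mathsf e$. Its language $\mathcal L(\mathcal G)$ consists of the words $b_1\cdots b_\ell$ with $S\Downarrow b_1(\cdots(b_\ell\,\mathsf e)\cdots)$. Such languages are called *higher-order languages*.

**Definition 3 (formulas).** The *logical variable* $v_i$ is the word consisting of $\mathtt x$ followed by $i$ primes. *Formulas* are the words given by
$$\varphi ::= \mathtt P v_i\mid\neg\varphi\mid(\varphi\wedge\varphi)\mid\forall v_i\,\varphi\mid\exists v_i\,\varphi .$$
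The leading quantifier of $\forall v\,\varphi$ or $\exists v\,\varphi$ is *vacuous* if $v$ is not free in $\varphi$. Let $\mathrm{NVQ}$ be the set of formulas in which no quantifier is vacuous. Let $\mathrm{Lin}$ be the set of formulas in which every variable that occurs does so exactly twice: once after a quantifier, and once in an atom in the scope of that quantifier.

**Example 4.** The formula $\forall v_1\forall v_2(\mathtt Pv_2\wedge\mathtt Pv_1)$ is in $\mathrm{Lin}$. The formula $\forall v_1\forall v_1\mathtt Pv_1$ is not in $\mathrm{NVQ}$, because its outer quantifier binds nothing. The subset $\{\forall v_i\mathtt Pv_i\mid i\ge0\}$ of $\mathrm{Lin}$ is generated by the following order-2 grammar, where $\mathtt p$ stands for the prime:
$$S\to F\,\mathtt x\qquad F\,f\to F\,(N\,f)\qquad F\,f\to\forall\,(f\,(\mathtt P\,(f\,\mathsf e)))\qquad N\,f\,y\to f\,(\mathtt p\,y).$$

Our main result is the following.

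**Theorem 5.** *No language $L$ with $\mathrm{Lin}\subseteq L\subseteq\mathrm{NVQ}$ is a higher-order language. In particular, neither $\mathrm{NVQ}$ nor the set of sentences in $\mathrm{NVQ}$ is indexed.*

For a language $L$, an automaton $\mathcal A$ and a letter $c$, put
$$\mathrm{Count}_c(L,\mathcal A)=\{\,|w|_c\mid w\in L\cap\mathcal L(\mathcal A)\,\}.$$
The first step of the proof shows that, for a higher-order language $L$, this set is either infinite or bounded by a tower of fixed height in $|\mathcal A|$. The second step constructs automata that violate this alternative for every $L$ as in Theorem 5.

## 3 Step 1: bounding finite counts in higher-order languages

We use two special kinds of grammars. A *unary grammar* is a word grammar whose only letter is $\mathsf a$. A *binary tree grammar* has a binary terminal $\mathsf{br}$ and nullary terminals $\mathsf a$ and $\mathsf e$. For either kind, let $|\pi|$ be the number of occurrences of $\mathsf a$ in a tree $\pi$, and put $N(\mathcal G)=\{\,|\pi|\mid S\Downarrow\pi\,\}$.

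The argument uses three transformations. The first expresses $\mathrm{Count}_c$ by a unary grammar. The second turns a unary grammar into a tree grammar of lower order. The third returns to a unary grammar by following one branch of a tree. It preserves finiteness and loses at most one exponential. Alternating the last two transformations brings us down to a context-free grammar.

### 3.1 Product with an automaton

Let $\mathcal G$ be a word grammar, let $c$ be a letter, and let $\mathcal A$ have states $q_1,\dots,q_r$, with $q_1$ initial. Put $\mathsf o^\times=\mathsf o$ and $(\sigma\to\tau)^\times=(\sigma^\times)^r\to\tau^\times$. For a term $t:\kappa$ and a state $q$, define $t^q:\kappa^\times$ by
$$h^q=h_q\quad(h\text{ a single symbol}),\qquad(t\,u)^q=t^q\,u^{q_1}\cdots u^{q_r}.$$
Here $h_q$ is a variable if $h$ is a variable, and a non-terminal otherwise. Write $\vec x$ for $x_{q_1}\cdots x_{q_r}$. The unary grammar $\mathcal G^\times$ has start symbol $S_{q_1}$ and the following rules:

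- $A_q\,\vec x_1\cdots\vec x_k\to t^q$, for each rule $A\,x_1\cdots x_k\to t$ and each state $q$;
- $c_q\,\vec x\to\mathsf a\,x_p$, for each transition $(q,c,p)$;
- $b_q\,\vec x\to x_p$, for each transition $(q,b,p)$ with $b\ne c$;
- $\mathsf e_q\to\mathsf e$, for each final state $q$.

**Lemma 6.** *The order of $\mathcal G^\times$ is at most $\max(\mathrm{ord}(\mathcal G),1)$, and $N(\mathcal G^\times)=\mathrm{Count}_c(\mathcal L(\mathcal G),\mathcal A)$.*

### 3.2 Lowering the order

In a word grammar, a term of order 1 passes control to at most one of its arguments, and control never comes back. The argument can therefore be detached and placed beside the term under $\mathsf{br}$. Asada and Kobayashi [2] used this fact to lower the order of unsafe grammars. We use a variant that follows the approach of their later construction [4].

Let $\mathcal G$ be a unary grammar. Every sort can be written as
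$$\kappa=\sigma_1\to\cdots\to\sigma_p\to\mathsf o^k\to\mathsf o$$
with $k$ maximal. Denote this $k$ by $k(\kappa)$. We write rules accordingly as $A\,f_1\cdots f_p\,x_1\cdots x_k\to t$.

Fix an infinite set $Z$ of nullary symbols, called *markers*. It contains $\mathsf e$ and a symbol $*$ that occurs in no rule. When translating a rule, we regard its trailing parameters $x_i$ as markers too.

Put $\kappa^{\rm in}=\kappa^{\rm out}=\mathsf o$ if $\mathrm{ord}(\kappa)\le1$. For $\kappa=\sigma\to\tau$ of order at least 2, put
$$\begin{aligned}\kappa^{\rm in}&=\sigma^{\rm out}\to(\sigma^{\rm in})^{k(\sigma)}\to\tau^{\rm in},\\ \kappa^{\rm out}&=\sigma^{\rm out}\to\sigma^{\rm out}\to(\sigma^{\rm in})^{k(\sigma)}\to\tau^{\rm out}.\end{aligned}$$
A term $t:\kappa$ has translations $t^i:\kappa^{\rm in}$ for $1\le i\le k(\kappa)$, and $t^z:\kappa^{\rm out}$ for $z\in Z\cup\{0\}$. Informally, $t^i$ describes the output produced before control passes to the $i$-th trailing argument. The term $t^z$ describes the output produced before reaching the marker $z$. The index $0$ stands for a marker that does not occur in $t$.

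Add a non-terminal $\Omega:\mathsf o$ without rules. Add also an infix non-terminal $+$ of order 1, with rules $x+y\to x$ and $x+y\to y$. For $u:\sigma$, write $\vec u$ for $u^0u^1\cdots u^{k(\sigma)}$. The translations are defined as follows.

- For a marker $y$, let $y^z=\mathsf e$ if $y=z$, and $y^z=\Omega$ otherwise.
- For the letter, let $\mathsf a^1$ be the leaf $\mathsf a$, and let $\mathsf a^z=\Omega$.
- For a variable $f$, all the $f^i$ and $f^z$ are distinct variables.
- For a non-terminal $A$, take new non-terminals $A^i$, $A^{\mathsf e}$ and $A^*$. Let $A^z=A^*$ for every $z\ne\mathsf e$.
- If $t$ has order at least 2, let $(t\,u)^i=t^i\,\vec u$ and $(t\,u)^z=t^z\,u^z\,\vec u$.
- If $t$ has order 1, let $(t\,u)^i=t^{i+1}$ and $(t\,u)^z=t^z+\mathsf{br}\,t^1\,u^z$.

The binary tree grammar $\mathcal G^\downarrow$ has start symbol $S^{\mathsf e}$. Each rule $A\,f_1\cdots f_p\,x_1\cdots x_k\to t$ contributes the rules
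$$\begin{aligned}A^z\,f_1^z\,\vec f_1\cdots f_p^z\,\vec f_p&\to t^z&&(z\in\{\mathsf e,*\}),\\ A^i\,\vec f_1\cdots\vec f_p&\to t^{x_i}[f_1^0/f_1^{x_i},\dots,f_p^0/f_p^{x_i}]&&(1\le i\le k).\end{aligned}$$

**Example 7.** The order-2 rule $A\,f\,x\to f\,(f\,x)$ contributes the order-1 rule
$$A^1\,f^0\,f^1\to f^0+\mathsf{br}\,f^1\,(f^0+\mathsf{br}\,f^1\,\mathsf e).$$
Thus $(A\,\mathsf a)^1=A^1\,\Omega\,\mathsf a$ generates only $\mathsf{br}\,\mathsf a\,(\mathsf{br}\,\mathsf a\,\mathsf e)$. This records that $A\,\mathsf a$ outputs two letters before entering its argument.

**Lemma 8.** *We have $N(\mathcal G^\downarrow)=N(\mathcal G)$. If $\mathcal G$ has order at most $n$, where $n\ge1$, then every non-terminal of $\mathcal G^\downarrow$ other than $+$ has order at most $n-1$.*

### 3.3 Following a branch

Let $\mathcal H$ be a binary tree grammar. We follow one branch, and output a letter at each fork whose two sides can both produce an $\mathsf a$. Before discarding a side, we must know whether it generates a tree at all, and whether it can produce an $\mathsf a$. We obtain this information by annotating terms with their values in a finite model, as in [23].

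Let $M_{\mathsf o}$ be the chain $\bot<0<1$. Let $M_{\sigma\to\tau}$ be the set of monotone maps from $M_\sigma$ to $M_\tau$, ordered pointwise. Interpret $\mathsf e$ as $0$ and $\mathsf a$ as $1$. Interpret $\mathsf{br}\,d_1\,d_2$ as $\bot$ if some $d_i$ is $\bot$, and as $\max(d_1,d_2)$ otherwise. Non-terminals are interpreted by the least solution of the rules, taking the join of all rules for the same non-terminal. Write $[\![t]\!]_\rho$ for the value of $t$ under a valuation $\rho$ of its variables.

For $\kappa=\kappa_1\to\cdots\to\kappa_k\to\mathsf o$, let $\mathrm{Arg}(\kappa)=M_{\kappa_1}\times\cdots\times M_{\kappa_k}$. Put
$$\mathsf o^\sharp=\mathsf o,\qquad(\sigma\to\tau)^\sharp=(\sigma^\sharp)^{|\mathrm{Arg}(\sigma)|}\to\tau^\sharp.$$
For $t:\kappa$ and $d\in\mathrm{Arg}(\kappa)$, define $t^{\rho,d}:\kappa^\sharp$ by
$$x^{\rho,d}=x_d,\qquad A^{\rho,d}=A_d,\qquad\mathsf{br}^{\rho,d}=B_d,\qquad\mathsf a^{\rho,()}=\mathsf a\,\mathsf e,\qquad\mathsf e^{\rho,()}=\mathsf e,$$
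$$(t\,u)^{\rho,d}=t^{\rho,([\![u]\!]_\rho,\,d)}\;(u^{\rho,d'})_{d'\in\mathrm{Arg}(\sigma)}\qquad(u:\sigma).$$
The indexed family is a list of arguments in a fixed order.

The unary grammar $\mathcal H^\sharp$ has start symbol $S_{()}$. For each rule $A\,x_1\cdots x_k\to t$ and each tuple $d=(d_1,\dots,d_k)$ of argument values, it has the rule
$$A_d\;((x_1)_{d'})_{d'}\cdots((x_k)_{d'})_{d'}\to t^{\rho,()},\qquad\text{where }\rho(x_i)=d_i.$$
The only rules for the new non-terminals $B_d$ are
$$B_{1,1}\,x\,y\to\mathsf a\,x,\quad B_{1,1}\,x\,y\to\mathsf a\,y,\quad B_{1,0}\,x\,y\to x,\quad B_{0,1}\,x\,y\to y,\quad B_{0,0}\,x\,y\to\mathsf e.$$

**Lemma 9.** *The order of $\mathcal H^\sharp$ is at most $\max(\mathrm{ord}(\mathcal H),1)$. Moreover:*

1. *For every $h\in N(\mathcal H^\sharp)$ there is $\ell\in N(\mathcal H)$ with $h\le\ell$.*
2. *For every $\ell\in N(\mathcal H)$ there is $h\in N(\mathcal H^\sharp)$ with $\ell\le2^h$.*

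Together with a size estimate, the three lemmas give the result of this step. All proofs are in Appendix A.

**Theorem 10.** *For every $n$ there is $k$ with the following property. Let $\mathcal G$ be a word grammar of order at most $n$, let $\mathcal A$ be an automaton, and let $c$ be a letter. If $\mathrm{Count}_c(\mathcal L(\mathcal G),\mathcal A)$ is finite, then its elements are at most $\exp_k(|\mathcal G|+|\mathcal A|)$.*

## 4 Step 2: counting with quantifiers

We build formulas from the inside out and use their free variables as counters. Conjoining an atom increments a counter, and adding a quantifier decrements it. An automaton cannot check that a variable is fresh, so an increment may be lost. This is harmless: we only need that a decrement never succeeds on an empty counter.

For $i\ge1$, give $v_i$ the *colour* $\alpha$, $\beta$ or $\gamma$ according as $i$ is congruent to $1$, $2$ or $0$ modulo 3. There is one counter for each colour $\chi$. Its *instructions* are the increment $\chi$ and the decrement $\bar\chi$. A sequence of instructions is *executable* from a triple in $\mathbb N^3$ if no counter ever becomes negative.

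Define regular expressions over instructions by
$$D=(\bar\alpha\,\beta\,\beta)^*\,(\bar\beta\,\alpha)^*,\qquad E=(\bar\alpha\,\gamma)^*\;\alpha\;(\bar\gamma\,D)^*,\qquad K_m=E^m\,\bar\alpha^*.$$
Suppose every loop is run for as long as possible. Then $D$ takes $(p,0,r)$ to $(2p,0,r)$, and $E$ takes $(p,0,0)$ to $(2^p,0,0)$.

A *spelling* of the increment $\chi$ is a word "$(\mathtt Pv\,\wedge$" with $v$ of colour $\chi$. A spelling of the decrement $\bar\chi$ is a word "$\forall v$" with $v$ of colour $\chi$. Let $\varphi_0=\forall v_0\mathtt Pv_0$. Define $R_m$ to be the set of words
$$T_r\cdots T_2\,T_1\;\varphi_0\;)^j\qquad(j\ge0)$$
such that $T_1,\dots,T_r$ spell the successive instructions of a word of $K_m$.

The spellings of each instruction form a fixed regular set. Hence $R_m$ has a regular expression of length $O(m)$, and an automaton $\mathcal A_m$ of size $O(m^2)$.

**Example 11.** The executable sequence $\alpha\,\bar\alpha\,\beta\,\beta\,\bar\beta\,\bar\beta$ can be spelled as
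$$\forall v_2\forall v_5(\mathtt Pv_5\wedge(\mathtt Pv_2\wedge\forall v_1(\mathtt Pv_1\wedge\varphi_0))),$$
which is in $\mathrm{Lin}$. The sequence $\alpha\,\bar\alpha\,\bar\alpha$ is not executable from $(0,0,0)$. Correspondingly, $\forall v_i\forall v_j(\mathtt Pv_l\wedge\varphi_0)$ has a vacuous quantifier for every choice of $i,j,l$.

The next theorem is proved in Appendix B.

**Theorem 12.** *For every $m\ge1$, the set $\mathrm{Count}_\forall(\mathrm{NVQ},\mathcal A_m)$ is finite, and $\mathrm{Count}_\forall(\mathrm{Lin},\mathcal A_m)$ contains a number that is at least $\exp_m(0)$.*

*Proof of Theorem 5.* Suppose that $\mathrm{Lin}\subseteq\mathcal L(\mathcal G)\subseteq\mathrm{NVQ}$ for a word grammar $\mathcal G$. By Theorem 12, the set $\mathrm{Count}_\forall(\mathcal L(\mathcal G),\mathcal A_m)$ is finite and has an element at least $\exp_m(0)$. By Theorem 10, there are constants $k$ and $C$ such that $\exp_m(0)\le\exp_k(Cm^2)$ for all $m\ge1$. Thus $\exp_{m-k}(0)\le Cm^2$ for all $m>k$, which is false for large $m$. ∎

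The proof depends very little on the concrete syntax. Further connectives and predicate symbols are excluded by intersecting with $R_m$. Variable names may come from any infinite regular set, provided they are delimited unambiguously in formulas. Such a set contains a family $\{u\,w^i\,u'\mid i\ge0\}$ with $w$ nonempty, and this family can serve as the $v_i$.

## 5 Applications

### 5.1 Petri net languages

Let $X$ be the set of instruction sequences executable from $(0,0,0)$. It is the set of firing sequences of a Petri net with three places, and in particular a coverability language.

**Corollary 13.** *$X$ is not a higher-order language.*

*Proof.* By Lemma 17 in Appendix B, the set $X\cap K_m$ is finite and contains a word with at least $\exp_m(0)$ occurrences of $\bar\alpha$. Since $K_m$ has an automaton of size $O(m^2)$, Theorem 10 gives the same contradiction as above. ∎

### 5.2 Relevant, linear and affine λ-terms

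Write untyped λ-terms as words, by $M::=v_i\mid(M\,M)\mid\lambda v_i.M$. A term is a *λI-term* if each abstraction binds at least one occurrence. It is *affine* if each abstraction binds at most one, and *linear* if each binds exactly one.

**Corollary 14.** *Let $L$ contain all closed linear λ-terms. If $L$ consists of λI-terms, or if it consists of closed affine terms, then $L$ is not a higher-order language.*

*Proof.* For λI-terms, spell increments as "$(v$" and decrements as "$\lambda v.$", and replace $\varphi_0$ by $\lambda v_0.v_0$. The proof of Theorem 12 then applies with $\lambda$ in place of $\forall$.

For closed affine terms, read from the outside in. Spell increments as "$\lambda v.$" and decrements as "$(v$". Consider the words $T_1\cdots T_r\,\lambda v_0.v_0\,)^j$ whose instruction sequence is in $K_m$.

Suppose such a word is a closed affine term. Then each variable occurrence is bound by an earlier abstraction of the same colour, and different occurrences have different binders. The instruction sequence is therefore executable from $(0,0,0)$. By Lemma 17(1), the number of abstractions is bounded.

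Conversely, take the sequence given by Lemma 17(2). Choose a fresh variable at each increment. At each decrement, choose a variable of the right colour that has been introduced and not yet used. The result is a closed linear term with at least $\exp_m(0)$ abstractions. Theorem 10 again excludes a grammar for $L$. ∎

### 5.3 Matching names without binding them

Matching a quantifier with an atom is not in itself beyond higher-order grammars. Let $W$ be the set of formulas in which the variable of each quantifier occurs in some atom in its scope, where that occurrence may be bound by an inner quantifier. For example, $\forall v_1\forall v_1\mathtt Pv_1$ lies in $W\setminus\mathrm{NVQ}$.

**Proposition 15.** *$W$ is generated by a word grammar of order 3.*

*Proof.* The words read along the leaves of an order-2 tree language form a word language of order at most 3 [2, Theorem 5]. We give such a tree grammar for $W$. Its leaves are the letters of formulas, $\mathtt p$ is the prime, and a dot denotes $\mathsf{br}$. The letters $\mathtt l$ and $\mathtt r$ stand for the two parentheses. Each λ-abstraction abbreviates a new non-terminal applied to its free variables. The parameter $g$ has sort $\mathsf o\to\mathsf o\to\mathsf o$.
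$$\begin{aligned}
&S\to F\,(\lambda y\,s.\,y)\qquad\qquad F\,g\to V\,\mathtt x\,g\\
&V\,v\,g\to V\,(v\cdot\mathtt p)\,g\qquad\ \ V\,v\,g\to g\,(\mathtt P\cdot v)\,v\\
&F\,g\to F\,(\lambda y\,s.\,g\,(\neg\cdot y)\,s)\\
&F\,g\to F\,(\lambda y\,s.\,g\,(Q\cdot s\cdot y)\,s)\qquad(Q\in\{\forall,\exists\})\\
&F\,g\to F\,(\lambda y_1\,s_1.\,F\,(\lambda y_2\,s_2.\,g\,(\mathtt l\cdot y_1\cdot\wedge\cdot y_2\cdot\mathtt r)\,(s_1+s_2))).
\end{aligned}$$
Call a term a *template* if it is obtained from a formula by replacing the variable after each quantifier with the sum of the variables of the atoms in its scope. By induction on derivations in one direction, and on formulas in the other, $F\,g$ passes to $g$ exactly the pairs consisting of a template and the sum of the variables of all its atoms. Each occurrence of a sum is evaluated independently. The generated words are therefore exactly those of $W$. ∎

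## 6 Related Work

Marsh and Partee [18] showed that the ban on vacuous quantifiers is not context-free. Potts [22] drew on their result and their conjecture to question the use of the ban in syntactic theory. The classical tools for showing that a language is not indexed are Hayashi's pumping theorem [13] and Gilman's shrinking lemma [9]. Both are specific to order 2.

Growth arguments for higher-order languages go back to Damm [7] in the safe case. For unsafe systems, related bounds come from the pumping lemmas of Kartzow and Parys [14], Kobayashi [15], and Asada and Kobayashi [3], and from Parys's type system for finiteness [21]. Theorem 10 belongs to this line of results, and we do not claim its method as new. Alternating between words and branches of trees was used for the diagonal problem by Hague, Kochems and Ong [11], by Clemente et al. [6], and in [2, Section 5.2]. The annotation in Section 3.3 is an instance of logical reflection [5, 23].

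Weak computation by Petri nets originates with Rabin; see Hack [10]. Mayr and Meyer [20] used it to obtain finite reachability sets of non-primitive-recursive size. The expressions $D$ and $E$ are standard programs of this kind. A connection between linear resources and vector addition also underlies the work of de Groote, Guillaume and Salvati [8].

Finally, unsafe word languages of order 3 are context-sensitive [2, 16], while Uezato [24] constructed one of order 7 that is not. Theorem 5 gives a natural example in the opposite direction: a language decidable in logarithmic space that belongs to no order.

## 7 Conclusion

We have proved the Marsh–Partee conjecture and extended it from indexed grammars to all higher-order grammars. Non-vacuous quantifiers consume free variables, and this suffices for weak computation of a tower of exponentials. A higher-order grammar admits only elementary finite counts. Our encoding interleaves quantifiers with atoms, so it does not decide whether the prenex formulas in $\mathrm{NVQ}$ form a higher-order language. We have also not determined whether the order in Proposition 15 can be lowered.

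## Appendix A: Proof of Theorem 10

We first derive the theorem from Lemmas 6, 8 and 9, and then prove those lemmas.

### A.1 Size estimate and induction on the order

Call a bound *elementary* if it has the form $\exp_k(s)$, where $s$ is the input size and $k$ depends only on the order $n$. Such bounds are closed under composition.

**Lemma 16.** *On grammars of order at most $n$, each of the three transformations has output of elementary size.*

*Proof.* Let $s$ be the input size, including $|\mathcal A|$ for the product. Each transformation makes at most $J$ copies of each symbol, parameter, argument and rule. We can take $J=s$ in Section 3.1 and $J=s+2$ in Section 3.2. In Section 3.3, we take the largest $|\mathrm{Arg}(\kappa)|$ over the sorts occurring in the grammar.

Terms and sorts have nesting depth at most $s$. The output, including the added rules, therefore has size $(J+2)^{O(s)}$.

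It remains to bound $J$ in the third case. Every sort has at most $s$ arguments $\kappa_i$, all of smaller order, and
$$|M_\kappa|\le3^{|\mathrm{Arg}(\kappa)|},\qquad|\mathrm{Arg}(\kappa)|=\prod_i|M_{\kappa_i}|.$$
Induction on the order gives an elementary bound. ∎

*Proof of Theorem 10.* By Lemmas 6 and 16, it suffices to prove the following for all $n\ge1$: if $\mathcal G$ is a unary grammar of order at most $n$ and $N(\mathcal G)$ is finite, then $N(\mathcal G)$ has an elementary bound. Put $\mathcal H=\mathcal G^\downarrow$, so that $N(\mathcal H)=N(\mathcal G)$.

Let $n=1$. Every non-terminal of $\mathcal H$ other than $+$ has sort $\mathsf o$, and $+$ and $\mathsf{br}$ occur fully applied. Read $+$ as union, $\mathsf{br}$ as concatenation and $\mathsf e$ as the empty word. Naming all ground subterms gives a context-free grammar for $\{\mathsf a^\ell\mid\ell\in N(\mathcal G)\}$. It has at most $|\mathcal H|$ non-terminals, and its right-hand sides have length at most two.

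Consider a smallest parse tree of any word in this language. No non-terminal repeats along a branch. Otherwise the intervening context could be removed, if it produces no letter, or pumped, if it produces one. The first case contradicts minimality and the second contradicts finiteness. Hence $\ell\le2^{|\mathcal H|}$.

Let $n\ge2$. Then $\mathcal H$ and $\mathcal H^\sharp$ have order at most $n-1$ and elementary size. By Lemma 9(1), $N(\mathcal H^\sharp)$ is finite. The induction hypothesis gives it an elementary bound $h$. By Lemma 9(2), $N(\mathcal G)$ is bounded by $2^h$. ∎

### A.2 Proof of Lemma 6

The translation of sorts preserves order, and the added non-terminals have order at most 1. For closed ground $t$, we claim that $t^q\Downarrow\mathsf a^\ell\mathsf e$ if and only if $t$ generates a word $w$ that is accepted from $q$ and has $|w|_c=\ell$.

By induction on terms,
$$(t[u/x])^q=t^q[u^{q_1}/x_{q_1},\dots,u^{q_r}/x_{q_r}].$$
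So if the head of $t$ is a non-terminal, the head reducts of $t^q$ are exactly the terms $(t')^q$ with $t\longrightarrow t'$. If $t=b\,u$, the head reducts of $t^q$ correspond to the transitions $(q,b,p)$. They are $\mathsf a\,u^p$ when $b=c$, and $u^p$ otherwise. Finally, $\mathsf e^q$ reduces to $\mathsf e$ exactly when $q$ is final.

Each direction of the claim follows by induction on the given derivation. Take $t=S$ and $q=q_1$. ∎

### A.3 Proof of Lemma 8

By induction on sorts, $\kappa^{\rm in}$ and $\kappa^{\rm out}$ have order at most $\max(\mathrm{ord}(\kappa)-1,0)$. This proves the assertion about orders.

Two further facts follow by induction on terms.

**(a)** Translation commutes with substitution. A translation of $t[u/f]$ is obtained from the corresponding translation of $t$ by replacing each $f^i$ with $u^i$ and each $f^z$ with $u^z$.

**(b)** Let $z\in Z$ and $z'\in Z\cup\{0\}$. Suppose that both differ from $\mathsf e$ and that neither occurs in $t$. Then $t^{z'}$ is obtained from $t^z$ by replacing each $f^z$ with $f^{z'}$. In particular, $t^z=t^0$ if $t$ is closed.

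We now allow closed terms to contain markers, treated as nullary terminals. We prove that, for every closed ground $t$ and every marker $z$,
$$t\Downarrow\mathsf a^\ell z\quad\Longleftrightarrow\quad t^z\Downarrow\pi\text{ for some }\pi\text{ with }|\pi|=\ell.\tag{1}$$
The lemma is the case $t=S$, $z=\mathsf e$. Each direction is proved by induction on the size of the given derivation, simultaneously for all $t$ and $z$.

If $t$ is a marker, (1) is immediate. If $t=\mathsf a\,u$, then $t^z=\Omega+\mathsf{br}\,\mathsf a\,u^z$, and the induction hypothesis for $u$ applies.

Otherwise $t=r\,w_1\cdots w_k$, where $r=A\,u_1\cdots u_p$ and the $w_i$ are the trailing ground arguments of $A$. Unfolding the translation gives
$$t^z=r^z+\mathsf{br}\,r^1\,w_1^z+\cdots+\mathsf{br}\,r^k\,w_k^z.\tag{2}$$
Rename the trailing parameters in the rules for $A$ to markers $x_1,\dots,x_k$ that do not occur in $t$ and differ from $z$, $\mathsf e$ and $*$. This does not change the translated rules. Let $\mathcal B$ be the set of terms $t_0[u_1/f_1,\dots,u_p/f_p]$, where $t_0$ ranges over the bodies of these rules. Then:

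- The head reducts of $t$ are the terms $s[w_1/x_1,\dots,w_k/x_k]$ with $s\in\mathcal B$.
- The head reducts of $r^z$ are the terms $s^z$ with $s\in\mathcal B$. For $z=\mathsf e$ this is (a). For $z\ne\mathsf e$ we also use (b), since neither $z$ nor $*$ occurs in a rule body.
- The head reducts of $r^i$ are the terms $s^{x_i}$ with $s\in\mathcal B$. This follows from (a), since $u_j^{x_i}=u_j^0$ by (b).

An evaluation of $s[w_1/x_1,\dots,w_k/x_k]$ follows an evaluation of $s$ until a marker of $s$ reaches the head. It thus yields $\mathsf a^\ell z$ exactly in the following two cases:

1. $s\Downarrow\mathsf a^\ell z$.
2. For some $i$, we have $s\Downarrow\mathsf a^{\ell_1}x_i$ and $w_i\Downarrow\mathsf a^{\ell_2}z$, with $\ell_1+\ell_2=\ell$.

Suppose that $t\Downarrow\mathsf a^\ell z$. After the first head step, one of these cases holds with strictly smaller derivations. By the induction hypothesis, the first summand of (2) generates the required tree in case 1. The summand $\mathsf{br}\,r^i\,w_i^z$ does so in case 2.

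Conversely, a derivation of $t^z\Downarrow\pi$ selects a summand of (2). It contains, for some $s\in\mathcal B$, either a smaller derivation for $s^z$ or smaller derivations for $s^{x_i}$ and $w_i^z$. The induction hypothesis gives case 1 or case 2 with $\ell=|\pi|$. This proves (1). ∎

### A.4 Proof of Lemma 9

The translation of sorts preserves order, and the $B_d$ have order 1.

We first check the meaning of the finite model. For closed ground $t$, let $\mathrm{val}(t)$ be $\bot$ if $t$ generates no tree, $1$ if it generates a tree containing $\mathsf a$, and $0$ otherwise. We claim that
$$[\![t]\!]=\mathrm{val}(t).\tag{3}$$
A head step does not increase the value in the model. So induction on $t\Downarrow\pi$ gives $[\![t]\!]\ge\min(1,|\pi|)$, and hence $[\![t]\!]\ge\mathrm{val}(t)$.

For the converse, relate values to closed terms as follows. At sort $\mathsf o$, let $d\lhd t$ mean $d\le\mathrm{val}(t)$. At function sorts, let $g\lhd t$ mean that $d\lhd u$ implies $g(d)\lhd t\,u$. The values related to a given term include the least element and are closed under joins. Each terminal is related to its interpretation.

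If all symbols of a term are assigned related values, then the value of the term is related to it, by induction on the term. Also, $t\longrightarrow t'$ implies $\mathrm{val}(t')\le\mathrm{val}(t)$. It follows that every finite iterate in the construction of the least solution assigns related values to the non-terminals. The model is finite, so the iteration reaches the least solution. This proves (3).

For closed ground $t$, write $t^\sharp$ for $t^{\emptyset,()}$. Let $u_1,\dots,u_k$ be closed, and put $\rho(x_i)=[\![u_i]\!]$. Induction on $t$ shows that $(t[u_1/x_1,\dots,u_k/x_k])^{\emptyset,d}$ is obtained from $t^{\rho,d}$ by replacing each $(x_i)_{d'}$ with $u_i^{\emptyset,d'}$. Consequently, if the head of $t$ is a non-terminal, the head reducts of $t^\sharp$ are exactly the translations of the head reducts of $t$.

We prove both parts of the lemma for all closed ground $t$ in place of $S$, by induction on the given derivation. The preceding paragraph handles non-terminal heads, and the cases $t=\mathsf a$ and $t=\mathsf e$ are immediate. There remains the case
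$$t=\mathsf{br}\,t_1\,t_2,\qquad t^\sharp=B_{d_1,d_2}\,t_1^\sharp\,t_2^\sharp,\qquad d_i=\mathrm{val}(t_i).$$

*Part 1.* Suppose that $t^\sharp$ generates a word of length $h$. A rule for $B_{d_1,d_2}$ was used, so both $t_i$ generate trees.

- If $d_1=d_2=1$, some $t_i^\sharp$ generates a word of length $h-1$. By induction, $t_i$ generates a tree with at least $h-1$ leaves $\mathsf a$. The other argument can contribute at least one more.
- If exactly one $d_i$ is $1$, apply the induction hypothesis to that $t_i$, and take any tree for the other argument.
- If $d_1=d_2=0$, then $h=0$, and any tree generated by $t$ will do.

*Part 2.* Suppose that $t_i\Downarrow\pi_i$ for $i=1,2$, and let $\ell=|\pi_1|+|\pi_2|$. Neither $d_i$ is $\bot$. By induction, each $t_i^\sharp$ generates a word of some length $h_i$ with $|\pi_i|\le2^{h_i}$.

- If $d_1=d_2=1$, then $t^\sharp$ generates a word of length $h=1+\max(h_1,h_2)$, and $\ell\le2^h$.
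- If exactly one $d_i$ is $1$, the other tree contains no $\mathsf a$, and we take $h=h_i$.
- If $d_1=d_2=0$, then $\ell=0$, and we take $h=0$. ∎

## Appendix B: Proof of Theorem 12

**Lemma 17.** *For every $m\ge1$:*

1. *Only finitely many words of $K_m$ are executable from $(0,0,0)$.*
2. *One of them ends in $(0,0,0)$ and contains at least $\exp_m(0)$ occurrences of $\bar\alpha$.*

*Proof.* Call an expression *terminating* if, from each triple, only finitely many of its words are executable. Single instructions are terminating, and so are concatenations of terminating expressions.

Suppose that $F$ is terminating and contains no increment of $\chi$. From a triple whose $\chi$-component is $p$, every executable word of $(\bar\chi F)^*$ lies in $\bigcup_{j\le p}(\bar\chi F)^j$. So $(\bar\chi F)^*$ is terminating. Every star in $K_m$ has this form, with $F$ the empty word for the last one. This proves (1).

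For (2), $D$ has the execution
$$(p,0,r)\leadsto(0,2p,r)\leadsto(2p,0,r).$$
Using it $p$ times, $E$ has the execution
$$(p,0,0)\leadsto(0,0,p)\leadsto(1,0,p)\leadsto(2^p,0,0).$$
Thus $E^m$ can take $(0,0,0)$ to $(\exp_m(0),0,0)$. The final loop then empties the first counter. ∎

*Proof of Theorem 12.* Take a word $w=T_r\cdots T_1\,\varphi_0\,)^j$ of $R_m$, with instruction sequence $\iota_1\cdots\iota_r\in K_m$. Let $u_i$ be the variable in $T_i$. Define
$$\varphi_i=\begin{cases}(\mathtt Pu_i\wedge\varphi_{i-1})&\text{if }\iota_i\text{ is an increment},\\ \forall u_i\,\varphi_{i-1}&\text{if }\iota_i\text{ is a decrement}.\end{cases}$$
If $w$ is a formula, its parentheses are balanced. Then $j$ is the number of increments, and $w=\varphi_r$.

Let $n_\chi(i)$ be the number of distinct free variables of colour $\chi$ in $\varphi_i$. Let $c_\chi(i)$ be the number of increments of $\chi$ minus the number of its decrements in $\iota_1\cdots\iota_i$. Both numbers are zero at $i=0$.

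Suppose that $w\in\mathrm{NVQ}$. An increment of $\chi$ raises $n_\chi$ by at most one. A decrement of $\chi$ lowers it by exactly one, because $u_i$ is free in $\varphi_{i-1}$. Instructions of other colours leave it unchanged. Therefore
$$0\le n_\chi(i)\le c_\chi(i)\qquad\text{for all }\chi\text{ and }i.$$
So $\iota_1\cdots\iota_r$ is executable from $(0,0,0)$. By Lemma 17(1), there are finitely many such sequences. Since $|w|_\forall$ is the number of decrements plus one, $\mathrm{Count}_\forall(\mathrm{NVQ},\mathcal A_m)$ is finite.

For the lower bound, take the sequence from Lemma 17(2) and choose the variables $u_i$ successively. At an increment, choose a variable of the required colour that has not been used before. At a decrement, choose a free variable of $\varphi_{i-1}$ of the required colour. These choices maintain $n_\chi(i)=c_\chi(i)$, so executability guarantees that a free variable is available at every decrement.

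All counters are zero at the end. Hence every variable introduced in an atom is later quantified exactly once, and $\varphi_r\in\mathrm{Lin}\cap R_m$. This formula has at least $\exp_m(0)$ occurrences of $\forall$. ∎
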